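\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[right=1.3in,left=1.3in,top=1in,bottom=1in]{geometry}

\def\kk{\pmb k}
\def\m{\mathfrak m}
\def\ida{\mathfrak a}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\N{\mathcal N}
\def\Z{\mathcal Z}
\def\HH{\operatorname{H}}
\def\row{\operatorname{row}}
\def\supp{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{data}[theorem]{Data}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Minimally non-Golod spheres]{Moment-angle manifolds of torsion-free minimally non-Golod spheres}
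\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{13F55, 13D07, 55P15, 55S30, 57S12}

\keywords{connected sum of sphere products, Golod ring, Koszul homology, minimally non-Golod complex, moment-angle manifold, polarization, trivial Massey operation.}

\begin{abstract}
Let $K$ be a triangulated sphere. Grbi\'c, Panov, Theriault, and Wu asked whether the moment-angle manifold $\Z_K$ is a connected sum of products of two spheres exactly when $K$ is minimally non-Golod and torsion-free. Amelotte proved that the condition is necessary. We prove that it is not sufficient, even if $\Z_K$ has the integral cohomology ring and the stable homotopy type of such a connected sum. The main step is to show that every Golod complex is a full subcomplex of a minimally non-Golod sphere which has no new torsion. We also show that the condition is sufficient after finitely many primes are inverted, and that no fixed finite set of primes will do.
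\end{abstract}

\maketitle

\section{Introduction.}

Let $K$ be a simplicial complex with vertex set $V$. The moment-angle complex of $K$ is the subspace
$$\Z_K=\bigcup_{\sigma\in K}(D^2)^{\sigma}\times (S^1)^{V\setminus\sigma}$$
of the polydisk $(D^2)^V$. Its cohomology ring is the Koszul homology algebra of the Stanley--Reisner ring of $K$. If $K$ triangulates $S^{d-1}$, then $\Z_K$ is a closed manifold of dimension $|V|+d$; see \cite{BP}.

The best understood moment-angle manifolds are connected sums of products of two spheres. For brevity, we call such a connected sum {\it standard}. The work of McGavran \cite{Mc} shows that $\Z_K$ is standard when $K$ bounds a stacked polytope other than a simplex; see \cite{BM}. Gitler and L\'opez de Medrano \cite{GL} found many more examples, which come from neighborly polytopes. On the other hand, Bosio and Meersseman \cite{BM} showed that the cohomology of a moment-angle manifold can contain arbitrary torsion. One would like to recognize the standard manifolds from the Stanley--Reisner ring.

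Berglund and J\"ollenbeck \cite{BJ} call $K$ {\it minimally non-Golod} if its Stanley--Reisner ring is not Golod, but becomes Golod when any vertex is deleted. The complex $K$ is {\it torsion-free} if all of its full subcomplexes have torsion-free integral homology. Grbi\'c, Panov, Theriault, and Wu \cite{GPTW} posed the following problem.

\begin{question}\label{Q}
Let $K$ be a triangulated sphere. Is it true that $\Z_K$ is standard if and only if $K$ is minimally non-Golod and torsion-free?
\end{question}

The answer is yes for flag complexes \cite{GPTW} and for the duals of generalized truncation polytopes \cite{Li}. Amelotte \cite{Am} proved the ``only if'' direction for all spheres. In the other direction, Amelotte and Briggs \cite{AB} proved that $\Z_K$ has the rational homotopy type of a standard manifold for a class of spheres which includes those with almost linear resolutions.

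In the present paper we show that the ``if'' direction is false. Theorem~\ref{main} gives two kinds of counterexample. In the first kind, an arbitrary finite complex with torsion-free homology is a stable summand of $\Z_K$. This might suggest that the word ``torsion-free'' should be replaced by a condition on the stable homotopy types of the full subcomplexes of $K$. The second kind of counterexample rules out such a repair. In these examples every full subcomplex is stably a wedge of spheres, and $\Z_K$ has the cohomology ring and the stable homotopy type of a standard manifold, but not the homotopy type of one.

The key ingredient is Theorem~\ref{embed}, which embeds an arbitrary Golod complex $L$ as a full subcomplex of a minimally non-Golod sphere $K$ and describes all of the other full subcomplexes of $K$. We add a power of the maximal ideal to the ideal of $L$ and polarize. The result is a ball, by a theorem of Murai \cite{Mu}. All of the new Koszul homology lies in the last row of the Betti table, where no Massey product can involve it; so the ball is Golod. This step is a relative of Levin's theorem \cite{Le} on quotients by large powers of the maximal ideal. We then cone off the boundary of the ball and apply Lemma~\ref{one vertex}, which says that a sphere is minimally non-Golod as soon as {\it one} of its vertex deletions is Golod.

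The space $\Z_L$ is a retract of $\Z_K$; so it remains to choose $L$. Our first choice is a nearly Scarf ideal in the sense of Peeva and Velasco \cite{PV}. Our second choice is built so that a product in Koszul homology is induced by the Hopf map. The idea of using the Hopf map in this way is due to Iriye and Yano \cite{IY}, who found a Golod complex whose moment-angle complex is not a suspension. We give a separate construction because we must control every full subcomplex.

Our spheres are piecewise linear. We do not know whether they bound convex polytopes; thus the restriction of Question~\ref{Q} to polytopal spheres is not decided here.

Section~\ref{Prelims} collects the facts that we quote. Section~\ref{delete} contains the one vertex criterion. The ball and the sphere are constructed in Section~\ref{ball}, and the two families of Golod complexes in Section~\ref{examples}. The main theorem is proved in Section~\ref{mainResult}. In Section~\ref{rational} we show that Question~\ref{Q} has a positive answer, up to homotopy, after one inverts a finite set of primes which depends on $K$.

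\section{Notation, conventions, and preliminary results.}\label{Prelims}

Throughout, $\kk$ denotes a field and all simplicial complexes are finite.

\begin{chunk}
Let $K$ be a simplicial complex on $V$. If $J\subseteq V$, then $K_J=\{\sigma\in K\mid \sigma\subseteq J\}$ is the {\it full subcomplex} on $J$, and $K-y$ means $K_{V\setminus\{y\}}$. A finite set $\sigma$ also denotes the simplex on $\sigma$; its boundary is $\partial\sigma$; and $*$ is the join. The complex $\{\emptyset\}$ is the sphere of dimension $-1$, and a contractible complex is an empty wedge of spheres. Whenever we form a Stanley--Reisner ring or a moment-angle complex, every element of $V$ is a face.

If a non-empty set $J$ is not a union of minimal non-faces of $K$, then $K_J$ is a cone.
\end{chunk}

\begin{chunk}\label{Hochster}
Let $\A(K)$ be the Koszul complex on the variables of the Stanley--Reisner ring $\kk[K]$. It is a graded-commutative differential graded algebra with a multigrading by $\mathbb N^V$. We identify a subset of $V$ with its characteristic vector. The part of $\A(K)$ whose multidegrees are supported in $J$ is $\A(K_J)$. Hochster's formula says that the homology of $\A(K)$ vanishes in multidegrees which are not squarefree, and that
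$$\HH_i(\A(K))_J\cong \widetilde{\HH}{}^{|J|-i-1}(K_J;\kk).$$
The same statements hold over $\mathbb Z$. With either kind of coefficients, $\HH(\A(K))$ is isomorphic to the cohomology ring of $\Z_K$, where $\HH_i(\A(K))_J$ has cohomological degree $2|J|-i$; see \cite[Chapters 3 and 4]{BP}.

If $a$ has homological degree $i$ and multidegree $\alpha$, then define $\row(a)=|\alpha|-i$. This is the row of the Betti table in which $a$ lies. A class which comes from $\widetilde{\HH}{}^{q}(K_J;\kk)$ has row $q+1$. In particular, every non-zero class of positive homological degree has row at least one.
\end{chunk}

\begin{definition}\label{Massey}
Let $\mathbf h$ be a basis of $\HH_{\ge1}(\A(K))$ which is homogeneous for both gradings. For $a\in\A(K)$ of homological degree $i$, let $\bar a=(-1)^{i+1}a$. A {\it trivial Massey operation} is a function $\mu$, from finite tuples of elements of $\mathbf h$ to $\A(K)$, such that $\mu(h)$ is a cycle in the class $h$ and, for $2\le r$, the boundary of $\mu(h_1,\dots,h_r)$ is
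$$z(h_1,\dots,h_r)=\sum_{i=1}^{r-1}\overline{\mu(h_1,\dots,h_i)}\,\mu(h_{i+1},\dots,h_r).$$
The complex $K$ is {\it Golod over $\kk$} if such a function exists.
\end{definition}

This condition is equivalent to the Golod property of $\kk[K]$, and it does not depend on $\mathbf h$; see \cite[Section 5.2]{Av}. Take homogeneous components in order to arrange that $\mu(h_1,\dots,h_r)$ is homogeneous, with multidegree equal to the sum of the multidegrees of the $h_i$. We always do so, and we call this sum the multidegree of the tuple. It follows that full subcomplexes of Golod complexes are Golod.

\begin{chunk}\label{induct}
We construct trivial Massey operations by induction on $r$. Once $\mu$ has been defined on the proper consecutive subtuples of $(h_1,\dots,h_r)$, the element $z(h_1,\dots,h_r)$ is a cycle, and one must show that it is a boundary. This is automatic if the multidegree of the tuple is not squarefree. Observe also that
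\begin{equation}\label{rows}
\row z(h_1,\dots,h_r)=\sum_{i=1}^r\row(h_i)-(r-2).
\end{equation}
\end{chunk}

\begin{chunk}\label{dual}
We call two finite complexes {\it dual} if, in the stable homotopy category, each is a shift of the Spanier--Whitehead dual of the other. Duality preserves the property of having torsion-free homology, the property of being stably a wedge of spheres, and the property that a map is stably essential. We use two instances of Alexander duality.
\begin{enumerate}[\rm(a)]
\item\label{dual.a} If $K$ triangulates a sphere and $\emptyset\ne J\subsetneq V$, then $K_J$ and $K_{V\setminus J}$ are dual.
\item\label{dual.b} Let $L$ be a complex on $J$ which is not the simplex, and let $L^\vee=\{\sigma\subseteq J\mid J\setminus\sigma\notin L\}$. Then $L$ and $L^\vee$ are dual. A sphere of dimension $q$ on one side corresponds to a sphere of dimension $|J|-q-3$ on the other. An inclusion $L\subseteq L'$ of such complexes on $J$ is dual to the inclusion ${L'}^{\vee}\subseteq L^\vee$.
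\end{enumerate}
If the non-faces of $L$ are the sets which contain one of $N_1,\dots,N_s$, then $L^\vee$ is the union of the simplices $J\setminus N_i$. Hence $L^\vee$ is homotopy equivalent to the nerve of this family, compatibly with passage to subfamilies; see \cite{Bj}. In algebraic language this is the lcm-lattice description of \cite{GPW}.
\end{chunk}

\begin{chunk}\label{BBCG}
The space $\Z_K$ is $2$-connected, and $\Z_{K_J}$ is a retract of $\Z_K$ by way of a coordinate projection. Let $\widehat\Z_K$ be the image of $\Z_K$ in the smash product of the disks. We use the following results of Bahri, Bendersky, Cohen, and Gitler \cite{BBCG}.
\begin{enumerate}[\rm(a)]
\item There is a homotopy equivalence $\widehat\Z_K\simeq\Sigma^{|V|+1}|K|$, which is natural for inclusions of complexes on $V$.
\item The projections induce a homotopy equivalence $\Sigma\Z_K\simeq\bigvee_{\emptyset\ne J\subseteq V}\Sigma\widehat\Z_{K_J}$.
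\end{enumerate}
\end{chunk}

\begin{chunk}\label{standard}
A standard manifold is obtained from a wedge of spheres by attaching one cell along a sum of Whitehead products. In particular, it is stably a wedge of spheres.
\end{chunk}

\section{Deleting one vertex from a sphere.}\label{delete}

The definition of ``minimally non-Golod'' involves every vertex. For a sphere it is enough to examine one. The reason is that Massey products have a cyclic symmetry in the presence of Poincar\'e duality. The identity (\ref{juggle}), which expresses this symmetry, is a case of the juggling formulas of \cite{May}.

\begin{lemma}\label{one vertex}
Let $K$ be a triangulated sphere on $V$ which is not the boundary of a simplex. Assume that $K-y$ is Golod over $\kk$ for some $y\in V$. Then there is a function $\mu$ which satisfies the conditions of Definition~{\rm\ref{Massey}} on all tuples whose multidegree has support different from $V$. Furthermore, $K$ is minimally non-Golod over $\kk$.
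\end{lemma}

\begin{proof}
The ring $\kk[K]$ is Gorenstein; so $\HH(\A(K))$ is a Poincar\'e duality algebra \cite{AG}. Its top class has multidegree $V$, by Hochster's formula.

Call a tuple {\it proper} if the support of its multidegree is not $V$. Subtuples of proper tuples are proper. On the tuples whose support does not contain $y$, take $\mu$ to be a trivial Massey operation for $K-y$. We extend $\mu$ to the other proper tuples by induction on the length $r$. For $r=1$, choose representing cycles.

Let $2\le r$, let $(h_1,\dots,h_r)$ be proper, and suppose that the class of $z(h_1,\dots,h_r)$ is not zero. The multidegree of the tuple is then a set $J\subsetneq V$. Poincar\'e duality supplies $h_0\in\mathbf h$, of multidegree $V\setminus J$, with
$$h_0\cdot[z(h_1,\dots,h_r)]\ne0.$$
The multidegrees of $h_0,\dots,h_r$ partition $V$ into non-empty sets. Read subscripts modulo $r+1$. Every string of at most $r$ consecutive terms is proper; and therefore, the classes
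$$c_j=h_j\cdot[z(h_{j+1},\dots,h_{j+r})]$$
are all defined. Consider
$$w=\sum_{i=1}^{r-2}\overline{\mu(h_0,\dots,h_i)}\,\mu(h_{i+1},\dots,h_r).$$
Each tuple in this sum has length less than $r$. The boundary of $w$ is a sum of products of three values of $\mu$. These cancel in pairs, just as in the proof that $z$ is a cycle, except for those whose partners would have come from the omitted summands $i=0$ and $i=r-1$. Thus,
\begin{equation}\label{juggle}
\partial w=\pm\,\mu(h_0)\,z(h_1,\dots,h_r)\pm z(h_0,\dots,h_{r-1})\,\mu(h_r).
\end{equation}
(If $r=2$, then $w=0$ and this is the associative law.) The homology algebra is graded-commutative; hence $c_0=\pm c_r$. Rotate the subscripts and repeat the calculation to see that all of the $c_j$ agree up to sign.

Choose $j$ so that $y$ belongs to the multidegree of $h_j$. The support of $(h_{j+1},\dots,h_{j+r})$ does not contain $y$; so $z(h_{j+1},\dots,h_{j+r})$ is a boundary and $c_j=0$. This contradicts $c_0\ne0$, and the induction is complete.

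The restriction of $\mu$ shows that $K-v$ is Golod for every vertex $v$. Finally, $K$ has a minimal non-face different from $V$. The corresponding class in $\HH_1(\A(K))$ has a non-zero product with a class of complementary multidegree. Therefore $K$ is not Golod.
\end{proof}

Observation~\ref{ring} shows that cohomology rings cannot detect a counterexample to Question~\ref{Q}. It is used in Sections~\ref{mainResult} and~\ref{rational}.

\begin{observation}\label{ring}
Let $K$ be a triangulated sphere which is minimally non-Golod over $\mathbb Q$. Then $\Z_K$ has the rational cohomology ring of a standard manifold. If $K$ is also torsion-free, then $\Z_K$ has the integral cohomology ring of a standard manifold.
\end{observation}

\begin{proof}
Fix a vertex $y$. Let $H'$ be the sum of the components of the cohomology whose multidegree $J$ satisfies $y\notin J\neq\emptyset$, and let $H''$ be the sum of those with $y\in J\ne V$. The remaining components are spanned by $1$ and by the top class. A product of homogeneous elements of $H'\oplus H''$ is zero unless it has multidegree $V$, because the proper full subcomplexes are Golod. In the torsion-free case this assertion holds over $\mathbb Z$, since it holds over $\mathbb Q$. In particular, $H'H'=H''H''=0$. Poincar\'e duality for the closed orientable manifold $\Z_K$ pairs $H'$ perfectly with $H''$. A pair of dual bases gives the isomorphism.
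\end{proof}

\section{Enlarging a complex to a sphere.}\label{ball}

The goal of this section is Theorem~\ref{embed}. The complex $B$ of Data~\ref{data} is the complex whose Stanley--Reisner ideal is the polarization of $\ida$.

\begin{data}\label{data}
Let $L$ be a complex on $\{1,\dots,n\}$ which is not a simplex, $I_L\subseteq\kk[x_1,\dots,x_n]$ be its Stanley--Reisner ideal, $\m=(x_1,\dots,x_n)$, and
$$\ida=I_L+\m^{n+1}.$$
Let $V=\{v_{i,j}\mid 1\le i\le n,\ 0\le j\le n+1\}$. For $\alpha\in\{0,\dots,n+2\}^n$, let
$$V(\alpha)=\{v_{i,j}\mid j<\alpha_i\}.$$
Define $B$ to be the complex on $V$ whose minimal non-faces are the sets $V(\alpha)$, as $x^\alpha$ runs over the minimal monomial generators of $\ida$.
\end{data}

The complex $B$ does not depend on $\kk$. No monomial of degree $n+1$ is squarefree; consequently, the full subcomplex of $B$ on $V_0=\{v_{1,0},\dots,v_{n,0}\}$ is a copy of $L$. We identify it with $L$.

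The next result is contained in \cite{Mu}. We include the short proof.

\begin{lemma}\label{is ball}
The complex $B$ of Data~{\rm\ref{data}} is a piecewise linear ball.
\end{lemma}

\begin{proof}
For $F\subseteq V$, let $a(F)$ be the largest $\alpha$ with $V(\alpha)\subseteq F$. Then $F\in B$ if and only if $x^{a(F)}\notin\ida$. It follows that the facets of $B$ are the sets
$$F_\alpha=V\setminus\{v_{1,\alpha_1},\dots,v_{n,\alpha_n}\},\quad\text{with } x^\alpha\notin\ida.$$
List them in order of increasing $|\alpha|$. Every face $F$ lies in $F_{a(F)}$, and $F\subseteq F_\alpha$ implies $a(F)\le\alpha$. Thus a face of $F_\alpha$ lies in no earlier facet exactly when it contains $V(\alpha)$; and the list is a shelling.

Each $F_\alpha$ is a facet of the join of the $n$ spheres $\partial\{v_{i,0},\dots,v_{i,n+1}\}$; so a face of codimension one lies in at most two facets of $B$. A pure shellable complex with this property is a piecewise linear ball or sphere \cite{DK}. Every facet contains $v_{1,n+1}$; hence $B$ is a ball.
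\end{proof}

Lemma~\ref{new classes} locates the homology that is introduced by the power of $\m$.

\begin{lemma}\label{new classes}
Adopt Data~{\rm\ref{data}}. If $J\subseteq V$ and $J\not\subseteq V_0$, then $B_J$ is stably a wedge of spheres of dimension $n-1$.
\end{lemma}

\begin{proof}
We may assume that $J$ is a union of minimal non-faces. Then $J=V(\alpha)$, where $x^\alpha$ is a least common multiple of minimal generators of $\ida$. The monomial $x^\alpha$ is not squarefree; so one of these generators has degree $n+1$. Therefore the integer $j=|\alpha|-n-1$ is non-negative. Consider the complex
$$T=\{F\subseteq\supp\alpha\mid x^{\alpha-F}\in\ida\}.$$
Let $x^\beta$ run over the minimal generators of $\ida$ which divide $x^\alpha$. The complex $T$ is the union of the simplices $\{i\mid\beta_i<\alpha_i\}$, and $(B_J)^\vee$ is the union of the simplices $V(\alpha)\setminus V(\beta)$. In both families, a set of simplices has a common vertex if and only if the least common multiple of the corresponding generators is not $x^\alpha$. The two nerves are equal; hence $(B_J)^\vee\simeq T$.

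We claim that $T$ is a wedge of spheres of dimension $j-1$, up to homotopy. Observe that
$$T=T_0\cup\{F\subseteq\supp\alpha\mid |F|\le j\},\quad\text{where}\quad T_0=\{F\subseteq\supp\alpha\mid x^{\alpha-F}\in I_L\}.$$
Pick $i$ with $2\le\alpha_i$. The ideal $I_L$ is squarefree; so either $T_0$ has no faces at all, or $T_0$ is a cone with apex $i$. If $j=0$, then $T$ is $\{\emptyset\}$ or a cone. If $1\le j$, then the star of $i$ in $T$ is contractible, and it contains $T_0$ and all faces with fewer than $j$ elements. Each face outside of the star is a facet with $j$ elements. Collapse the star to obtain the claim.

The assertion now follows from \ref{dual}.(\ref{dual.b}), because $|J|-(j-1)-3=n-1$.
\end{proof}

\begin{lemma}\label{ball Golod}
Adopt Data~{\rm\ref{data}}. If $L$ is Golod over $\kk$, then $B$ is Golod over $\kk$.
\end{lemma}

\begin{proof}
Call a basis element of $\HH_{\ge1}(\A(B))$ {\it new} if its multidegree is not contained in $V_0$. The other basis elements form a basis of $\HH_{\ge1}(\A(L))$, and their rows lie between $1$ and $n-1$. Lemma~\ref{new classes} shows that every new element has row $n$. In particular, $\A(B)$ has no homology in any row beyond $n$.

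Begin with a trivial Massey operation for $L$, and extend it as described in \ref{induct}. If $2\le r$ and one of $h_1,\dots,h_r$ is new, then (\ref{rows}) gives
$$\row z(h_1,\dots,h_r)\ge n+(r-1)-(r-2)=n+1.$$
Thus the cycle $z(h_1,\dots,h_r)$ is a boundary.
\end{proof}

\begin{theorem}\label{embed}
Let $L$ be a complex with $n$ vertices which is not a simplex. Then $L$ is a proper full subcomplex of a piecewise linear sphere $K$, with $(n+1)^2$ vertices and dimension $n^2+n-1$, for which the following statements hold.
\begin{enumerate}[\rm(a)]
\item\label{embed.a} For each field $\kk$, the sphere $K$ is minimally non-Golod over $\kk$ if and only if $L$ is Golod over $\kk$.
\item\label{embed.b} Let $J$ be a non-empty proper set of vertices of $K$. If $J$ lies in $L$, then $K_J=L_J$. If the complement $J'$ of $J$ lies in $L$, then $K_J$ is dual to $L_{J'}$. In all other cases $K_J$ is stably a wedge of spheres.
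\item\label{embed.c} The sphere $K$ is torsion-free if and only if $L$ is torsion-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Adopt Data~\ref{data}, let $y$ be a new vertex, and define
$$K=B\cup(y*\partial B).$$
Lemma~\ref{is ball} shows that $K$ is a piecewise linear sphere. It has $n(n+2)+1$ vertices, and its facets have $n(n+1)$ elements. Observe that $K-y=B$. The sphere $K$ is not the boundary of a simplex, because its proper full subcomplex $L$ is not a simplex.

If $L$ is Golod, then apply Lemma~\ref{ball Golod} and then Lemma~\ref{one vertex}. The converse holds because $L$ is a full subcomplex of $K-y$. This proves (\ref{embed.a}). One of $J$ and $J'$ does not contain $y$; so (\ref{embed.b}) follows from Lemma~\ref{new classes} and \ref{dual}.(\ref{dual.a}). Assertion (\ref{embed.c}) is a consequence of (\ref{embed.b}).
\end{proof}

\section{Golod complexes with prescribed homotopy.}\label{examples}

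We now make the complexes $L$ to which Theorem~\ref{embed} is applied. It is convenient to describe them by naming their non-faces first.

\begin{data}\label{system}
Let $G$ be a finite set and $\C$ be a family of proper subsets of $G$. For $v\in G$, let $N_v=\{C\in\C\mid v\notin C\}$, and assume that $2\le|N_v|$. Let $L(\C)$ be the complex with vertex set $\C$ whose non-faces are the sets which contain some $N_v$.

The {\it closure} of $T\subseteq G$ is the intersection of the members of $\C$ which contain $T$; the empty intersection is $G$. For $Z\subseteq G$, let
$$J(Z)=\bigcup_{v\in Z}N_v=\{C\in\C\mid Z\not\subseteq C\}.$$
This set depends only on the closure of $Z$. If $Z$ is closed and non-empty, then let $\N(Z)$ be the complex of subsets of $Z$ whose closure is not $Z$. In other words, $\N(Z)$ is the union of the simplices $Z\cap C$ with $C\in J(Z)$.
\end{data}

\begin{observation}\label{nerve}
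Adopt Data~{\rm\ref{system}} and let $L=L(\C)$. If $J\ne\emptyset$ and $L_J$ is not a cone, then $J=J(Z)$ for a unique non-empty closed set $Z$. For each non-empty closed set $Z$,
$$(L_{J(Z)})^\vee\simeq\N(Z)\quad\text{and}\quad \HH_i(\A(L))_{J(Z)}\cong\widetilde{\HH}_{i-2}(\N(Z);\kk).$$
\end{observation}

\begin{proof}
A union of minimal non-faces has the form $J(Z)$. If $Z$ is closed, then $N_v\subseteq J(Z)$ if and only if $v\in Z$. Hence $(L_{J(Z)})^\vee$ is the union of the simplices $J(Z)\setminus N_v$ with $v\in Z$. Those indexed by $T\subseteq Z$ have a common vertex exactly when $T$ lies in a member of $J(Z)$. Thus the nerve is $\N(Z)$. Apply \ref{dual}.(\ref{dual.b}) and \ref{Hochster}.
\end{proof}

The ideal in the next proof is a variable times the nearly Scarf ideal of $X$ from \cite{PV}.

\begin{lemma}\label{stable}
Let $X$ be a complex which is not a simplex. There is a complex $L$, Golod over every field, such that $L$ is dual to $X$ and every proper full subcomplex of $L$ is stably a sphere or a point.
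\end{lemma}

\begin{proof}
Let $G$ be the vertex set of $X$, let $\C$ be the family of all faces of $X$, including $\emptyset$, and let $L=L(\C)$. The closed sets are $G$ and the faces $\sigma$ of $X$. We have $J(G)=\C$, $\N(G)=X$, and $\N(\sigma)=\partial\sigma$. Observation~\ref{nerve} gives the assertions about full subcomplexes.

The vertex $\emptyset$ of $L$ belongs to every $N_v$. Consequently, no tuple of length at least two has a squarefree multidegree; and $L$ is Golod by \ref{induct}.
\end{proof}

The product in Koszul homology is induced by the inclusions of $L_{J_1\cup J_2}$ into $L_{J_1}*L_{J_2}$. In Lemma~\ref{unstable} one of these inclusions is stably essential, although it is zero in homology.

\begin{lemma}\label{unstable}
There is a complex $L$ with the following properties.
\begin{enumerate}[\rm(a)]
\item\label{unstable.a} Every full subcomplex of $L$ is stably a sphere or a point.
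\item\label{unstable.b} The complex $L$ is Golod over every field.
\item\label{unstable.c} The vertex set of $L$ has a partition $J_1\cup J_2$ for which the inclusion $L\subseteq L_{J_1}*L_{J_2}$ is stably essential.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a set with five elements. Choose a complex $Y\simeq S^2$ which contains a subdivision $S$ of the $3$-sphere $\partial W$, in such a way that the inclusion $S\subseteq Y$ represents the Hopf map. A simplicial mapping cylinder will do. For $\emptyset\neq\tau\subsetneq W$, let $S_\tau\subseteq S$ be the ball which subdivides $\tau$. After one barycentric subdivision, we may assume that $S$ and all of the $S_\tau$ are full subcomplexes of $Y$. It is convenient to write $S_W=Y$. For $\emptyset\ne\tau\subseteq W$, let $U_\tau$ be the vertex set of $S_\tau$.

Let $G$ be the disjoint union of $W$, $U_W$, and one more element $g$. In particular, $W$ is regarded as disjoint from the vertex set of $Y$. Define
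$$Z_\tau=\tau\cup U_\tau\cup\{g\},\quad\text{for }\emptyset\ne\tau\subseteq W;$$
so that $Z_W=G$. Let $\C$ consist of the sets
$$\sigma\cup\{g\}\ \ (\sigma\in Y),\qquad Z_\tau\ \ (\emptyset\ne\tau\subsetneq W),\qquad W\cup\sigma\ \ (\sigma\in Y),$$
where $\sigma$ is allowed to be empty. Take $L=L(\C)$.

For $\sigma\in S$, let $c(\sigma)$ be the smallest face of $\partial W$ which carries $\sigma$, with $c(\emptyset)=\emptyset$. For $\sigma\in Y\setminus S$, let $c(\sigma)=W$. Intersect the members of $\C$ to see that the closed sets are
\begin{enumerate}[\rm(i)]
\item $\sigma$ and $\sigma\cup\{g\}$, with $\sigma\in Y$;
\item $\rho\cup\sigma$, with $\sigma\in Y$, $\rho\ne\emptyset$, and $c(\sigma)\subseteq\rho\subseteq W$; and
\item $Z_\tau$, with $\emptyset\ne\tau\subseteq W$.
\end{enumerate}

\medskip\noindent(\ref{unstable.a}) According to Observation~\ref{nerve}, it suffices to show that each $\N(Z)$ has the homotopy type of a sphere or a point.

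If $Z$ has type (i), then every subset of $Z$ is closed and $\N(Z)=\partial Z$.

Let $Z=\rho\cup\sigma$ have type (ii). A subset whose closure is $Z$ must contain $\sigma$. If $\emptyset\ne\rho'\subseteq\rho$, then the closure of $\rho'\cup\sigma$ is $\rho'\cup c(\sigma)\cup\sigma$. Let
$$\Gamma=\{\emptyset\}\cup\{\rho'\subseteq\rho\mid \rho\setminus c(\sigma)\not\subseteq\rho'\}.$$
This complex is $\{\emptyset\}$, or the boundary of a simplex, or a cone. If $\sigma=\emptyset$, then $\N(Z)=\Gamma=\partial\rho$. Otherwise, $\N(Z)=(\rho*\partial\sigma)\cup(\Gamma*\sigma)$ is a union of two cones, and is homotopy equivalent to the suspension of $\Gamma*\partial\sigma$.

Let $Z=Z_\tau$. In the following formulas, $\tau'$ runs over the non-empty proper subsets of $\tau$. The complex $\N(Z_\tau)$ is the union of the simplices $Z_{\tau'}$ and the simplices $\sigma\cup\{g\}$ and $\tau\cup\sigma$, with $\sigma\in S_\tau$. The simplices in this list which contain $g$ form a cone. The others form the cone $\tau*S_\tau$. The intersection of the two cones is
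$$M_\tau=S_\tau\cup E_\tau,\quad\text{where}\quad E_\tau=\bigcup_{\tau'}\ \tau'*S_{\tau'}.$$
Here we have used the fact that each $S_{\tau'}$ is full.

The three families $\{\tau'\}$, $\{S_{\tau'}\}$, and $\{\tau'*S_{\tau'}\}$ consist of contractible complexes, and in each family the intersection of two members is indexed by the intersection of their indices. It follows that the inclusions into $E_\tau$ of $\partial\tau$ and of its subdivision
$$\textstyle\bigcup_{\tau'}S_{\tau'}=E_\tau\cap S_\tau$$
are homotopy equivalences. The two inclusions are homotopic, by the carrier lemma \cite{Bj}. Therefore $S_\tau\subseteq M_\tau$ is a homotopy equivalence, and
\begin{equation}\label{nerves}
\N(Z_\tau)\simeq\Sigma S_\tau\simeq\begin{cases}\text{a point},&\text{if $\tau\ne W$, and}\\ S^3,&\text{if $\tau=W$.}\end{cases}
\end{equation}
This completes the proof of (\ref{unstable.a}). The argument also shows that the inclusion $\partial W\subseteq M_W\simeq S^2$ represents the Hopf map.

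\medskip\noindent(\ref{unstable.b}) The sets $\{g\}$ and $W$ are vertices of $L$. If $Z$ is a non-empty closed set, then $J(Z)$ contains the vertex $\{g\}$ unless $Z=\{g\}$, and it contains the vertex $W$ unless $Z\subseteq W$. In particular, $J(Z)$ contains at least one of these two vertices. It follows that a tuple of length at least two, with squarefree multidegree, has length exactly two, and that its entries have multidegrees $J(\{g\})$ and $J(\tau)$, for some non-empty $\tau\subseteq W$. The closure of $\tau\cup\{g\}$ is $Z_\tau$; so the product has multidegree $J(Z_\tau)$.

If $\tau\ne W$, then (\ref{nerves}) shows that there is no homology in this multidegree. If $\tau=W$, then $\N(\{g\})=\{\emptyset\}$ and $\N(W)=\partial W$; so Observation~\ref{nerve} shows that the factors have homological degrees $1$ and $5$. The product has degree $6$, whereas the homology in multidegree $J(G)$ is concentrated in degree $5$. Thus every cycle that arises in \ref{induct} is a boundary.

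\medskip\noindent(\ref{unstable.c}) Let $J_1=J(W)$ and $J_2=J(\{g\})$. Each member of $\C$ contains exactly one of $\{g\}$ and $W$; so these two sets partition $\C$. The non-faces of $L_{J_1}*L_{J_2}$ are the sets which contain $N_v$ for some $v\in W\cup\{g\}$. By \ref{dual}, the inclusion in (\ref{unstable.c}) is dual to the inclusion into $\N(G)$ of its full subcomplex on $W\cup\{g\}$. This subcomplex is
$$(g*\partial W)\cup W.$$
Its two pieces lie in the two cones which cover $\N(G)$, and they meet in $\partial W$. Hence its inclusion is the suspension of $\partial W\subseteq M_W$. The Hopf map is stably essential, and the proof is complete.
\end{proof}

\section{Proof of the main result.}\label{mainResult}

Each of the three parts of Theorem~\ref{main} answers Question~\ref{Q} in the negative.

\begin{theorem}\label{main}
In each of the following statements, $K$ is a torsion-free piecewise linear sphere which is minimally non-Golod over every field; and consequently $\Z_K$ has the integral cohomology ring of a standard manifold.
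\begin{enumerate}[\rm(a)]
\item\label{main.a} Let $X$ be a non-empty finite complex with torsion-free homology. Then there exists $K$ such that $\Z_K$ is stably the wedge of a suspension of $X$, a dual of $X$, and spheres. If $X$ is not stably a wedge of spheres, then $\Z_K$ is not homotopy equivalent to a standard manifold.
\item\label{main.b} For each integer $\ell\ge 2$, there exists $K$ such that, for every prime $p\le\ell$, the manifold $\Z_K$ is not $p$-locally homotopy equivalent to a standard manifold.
\item\label{main.c} There exists $K$ such that $\Z_K$ is stably homotopy equivalent to a standard manifold with the same cohomology ring, but $\Z_K$ is not homotopy equivalent to any standard manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we apply Theorem~\ref{embed} to a torsion-free complex $L$ which is Golod over every field. The common assertions then follow from that theorem and Observation~\ref{ring}.

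\medskip\noindent(\ref{main.a}) Subdivide $X$, or replace a point by a subdivided interval, in order to assume that $X$ is not a simplex. Take $L$ from Lemma~\ref{stable}. By Theorem~\ref{embed}.(\ref{embed.b}), all full subcomplexes of $K$ are stably wedges of spheres, with two possible exceptions. One exception is $L$, which is dual to $X$. The other is dual to $L$, and so is stably a shift of $X$. Now \ref{BBCG} gives the stable homotopy type of $\Z_K$.

A stable summand of a finite wedge of spheres has free homology and a surjective stable Hurewicz map; hence it is a wedge of spheres. The last assertion of (\ref{main.a}) follows from \ref{standard}.

\medskip\noindent(\ref{main.b}) Apply (\ref{main.a}) to $X=\mathbb CP^\ell$. If $p\le\ell$, then the Steenrod operation $P^1$ (or $Sq^2$, when $p=2$) sends the generator of $\HH^2(X;\mathbb F_p)$ to its non-zero $p^{\text{th}}$ power. This operation is therefore non-zero on $\HH^*(\Z_K;\mathbb F_p)$. It vanishes on the cohomology of a standard manifold, by \ref{standard}.

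\medskip\noindent(\ref{main.c}) Take $L$ from Lemma~\ref{unstable}. Every full subcomplex of $K$ is stably a wedge of spheres; so the same is true of $\Z_K$. The standard manifold of Observation~\ref{ring} is also stably a wedge of spheres, and it has the same homology. Thus the two manifolds are stably equivalent.

Suppose that $\Z_K$ is homotopy equivalent to a standard manifold $M$. The dimension of the cell complex $\Z_L$ is less than $\dim\Z_K=\dim M$. Hence the composition $\Z_L\to\Z_K\to M$ deforms into the wedge of spheres of \ref{standard}. The space $\Z_L$ is a retract of $\Z_K$; and therefore it is a homotopy retract of a wedge of spheres. It follows that the reduced diagonal $\Z_L\to\Z_L\wedge\Z_L$ is null-homotopic.

The rest of the argument is the usual comparison between the diagonal and the join; compare \cite{BG,IY}. The composition
$$\Z_L\longrightarrow\Z_L\wedge\Z_L\longrightarrow\widehat\Z_{L_{J_1}}\wedge\widehat\Z_{L_{J_2}}=\widehat\Z_{L_{J_1}*L_{J_2}}$$
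is null-homotopic. It is equal to the projection $\Z_L\to\widehat\Z_L$ followed by the inclusion $\widehat\Z_L\subseteq\widehat\Z_{L_{J_1}*L_{J_2}}$. According to \ref{BBCG}, the projection has a right homotopy inverse after one suspension, and the inclusion is an iterated suspension of $L\subseteq L_{J_1}*L_{J_2}$. The last map is therefore stably null-homotopic. This contradicts Lemma~\ref{unstable}.(\ref{unstable.c}).
\end{proof}

One can obtain an explicit counterexample without Section~\ref{examples}.

\begin{example}
Let $L$ be the nine vertex triangulation of $\mathbb CP^2$ from \cite{KB}. Every set of three vertices is a face; so all non-empty full subcomplexes are simply connected. If $J$ is a non-empty proper set of vertices, with complement $J'$, then Lefschetz duality gives
$$\HH^i(L_J;\mathbb Z)\cong\HH_{4-i}(L,L_{J'};\mathbb Z)=0,\quad\text{for }3\le i.$$
Hence the reduced homology of $L_J$ is free and concentrated in degree two. Thus $L$ is torsion-free, and $\HH_{\ge1}(\A(L))$ lies in rows $3$ and $5$. By (\ref{rows}), each cycle $z(h_1,\dots,h_r)$ has row at least $2r+2\ge6$; so $L$ is Golod over every field.

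Theorem~\ref{embed} produces a torsion-free minimally non-Golod sphere $K$ of dimension $89$ with $100$ vertices. The operation $Sq^2$ is non-zero on the cohomology of the $190$-dimensional manifold $\Z_K$; so this manifold is not standard.
\end{example}

\section{Inverting finitely many primes.}\label{rational}

The obstructions of Section~\ref{mainResult} all have finite order. We conclude by showing that there are no others. The rational statement extends the one in \cite{AB} to all minimally non-Golod spheres. Theorem~\ref{main}.(\ref{main.b}) shows that the exceptional primes cannot be chosen independently of $K$.

\begin{proposition}\label{almost all}
Let $K$ be a triangulated sphere which is minimally non-Golod over $\mathbb Q$. Then there is a standard manifold $M$ which is homotopy equivalent to $\Z_K$ after finitely many primes are inverted.
\end{proposition}

\begin{proof}
Take $\kk=\mathbb Q$, and give $\A=\A(K)$ the cohomological grading of \ref{Hochster}. It is a commutative model for the rational homotopy type of $\Z_K$; see \cite{DS}. We use the language of \cite{FHT}.

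Let $\A'$ be the quotient of $\A$ by the ideal spanned by the multidegrees whose support is all of $V$. The map $\A\to\A'$ is surjective in cohomology, and the kernel in cohomology is spanned by the top class. Take $\mu$ from Lemma~\ref{one vertex}, and extend it by zero to the remaining tuples. The result is a trivial Massey operation with values in $\A'$. Equivalently, it is an $A_\infty$ quasi-isomorphism from $\HH(\A')$, with trivial multiplication and no higher operations, to $\A'$.

Let $Y$ be the simply connected rational space with model $\A'$. The quasi-isomorphism shows that the loop space homology of $Y$ has the same Hilbert series as the tensor algebra on the desuspension of $\widetilde{\HH}_*(Y;\mathbb Q)$. Therefore the minimal Lie model of $Y$ has zero differential, and $Y$ is a rational wedge of spheres. It follows that $\Z_K$ is rationally obtained from a wedge of spheres by attaching one cell.

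The attaching map is an element $\omega$ of a free graded Lie algebra, and its quadratic part is dual to the cup product. By Observation~\ref{ring}, there are free generators $a_i,b_i$ with
$$\omega=\sum_i[a_i,b_i]+\text{ brackets of length at least three}.$$
Suppose that the shortest of the extra brackets have length $j+1$. Their sum may be written as $\sum_i\big([a_i,u_i]+[v_i,b_i]\big)$, where $u_i$ and $v_i$ have length $j$ and have the degrees of $b_i$ and $a_i$, respectively. The automorphism $a_i\mapsto a_i-v_i$, $b_i\mapsto b_i-u_i$ removes these terms and introduces only longer ones. The degree of $\omega$ bounds the length of its terms. After finitely many steps $\omega$ becomes $\sum_i[a_i,b_i]$, which is the attaching map of a standard manifold $M$.

Thus there is a rational equivalence from $M$ to the rationalization of $\Z_K$. The complex $M$ is finite; so this map factors through the localization of $\Z_K$ away from finitely many primes. Both spaces have finitely generated homology. After finitely many more primes are inverted, the map is a homology isomorphism between simply connected spaces, and hence is a homotopy equivalence.
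\end{proof}

\end{document}
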